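\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spath}{\operatorname{sp}}

\begin{document}

\title[Connecting polygons and bounding twang cascades]{Connecting polygons by local moves and bounding twang cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems about deforming simple polygons whose vertex set is a fixed set of $n$ points in the plane. Any two such polygons are joined by fewer than $2n^2$ moves of bounded size, through closed curves that may touch themselves but never cross, and that visit each point once or twice. Also, every twang cascade in the sense of Damian, Flatland, O'Rourke and Ramaswami has length $O(n^3)$. Those authors asked whether there is a polynomial bound.

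We cut a curve where it touches itself and reconnect it, which may create new contacts. These contacts form a directed graph. A count of incoming edges shows that the graph is a forest when the first contact is placed on the convex hull.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the set of simple polygons with given vertices. Throughout, $P$ is a set of $n\geq 3$ points in the plane, no three on a line, and a \emph{polygon} is a simple polygon whose vertex set is exactly $P$.

A \emph{wrap} is a closed polygonal curve with vertices in $P$ that visits every point of $P$ at least once, and that can be made simple by an arbitrarily small perturbation. A \emph{local move} passes from one wrap to another in one of two ways. It replaces an edge $ac$ by the edges $ab$ and $bc$, where the triangle $abc$ contains no other point of $P$, or it replaces a vertex $a$ by the spur $a,b,a$. The inverses of these operations are also local moves.

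\begin{theorem}\label{thm:main}
Any two polygons on $P$ are joined by fewer than $2n^2$ local moves, through wraps that visit each point of $P$ at most twice.
\end{theorem}

Theorem \ref{thm:main} is a quantitative form of a theorem of M. Damian, R. Flatland, J. O'Rourke and S. Ramaswami \cite{DFOR}, which was motivated by the problem of generating random polygons. They connect any two polygons through wraps, using operations called \emph{stretches} and \emph{twangs} that we recall below. Their route consists of $O(n^2)$ compound moves. A forward move is a stretch followed by a \emph{cascade} of twangs, which continues until the curve is a polygon again. They showed that a cascade can have $\Omega(n^2)$ twangs, but their upper bound was $O(n^n)$, and they asked whether cascades have polynomial length. As far as we know, no polynomial bound has been published, either for a cascade or for the total number of operations.

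Our second theorem answers their question.

\begin{theorem}\label{thm:cascade}
If one stretch is applied to a polygon, then every sequence of twangs that follows it has length at most $n(n-1)(n+2)/4$.
\end{theorem}

These results are related to two harder problems. C. Hernando, M. Houle and F. Hurtado \cite{HHH} asked whether moves of bounded size connect all polygons without ever leaving the class of polygons. S. Akl, M. Islam and H. Meijer \cite{AIM} conjectured that all non-crossing spanning paths on $P$ are connected by exchanging one edge at a time; see \cite{KKR} and \cite{AGF} for recent progress. We settle neither problem. Section 5 contains what our method gives for the second one.

Theorem \ref{thm:main} comes from a more precise statement about a single cascade, which needs some definitions.

\begin{definition}
Let $a,b,c$ span a triangle $T$, and let $K=\conv\big((P\cap T)\setminus\{b\}\big)$. The \emph{pocket} of $(a,b,c)$ is $\operatorname{int}(T)\setminus K$. We write $\spath(a,b,c)$ for the convex path from $a$ to $c$ along the side of $K$ that faces $b$, and we call $b$ its \emph{apex}. We also set $\spath(a,b,a)=a$.

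A \emph{visit} of a wrap to $b$ is a triple $(a,b,c)$ of consecutive vertices. Its \emph{angle} is the convex angle at $b$ spanned by $a$ and $c$. Suppose that $b$ has another visit, and that no other visit to $b$ lies inside the angle of this one. Then the \emph{twang} of this visit replaces $a,b,c$ by $\spath(a,b,c)$.

If $v\in P$ sees an interior point $x$ of an edge $ab$, the corresponding \emph{stretch} replaces $ab$ by $\spath(a,x,v)$ followed by $\spath(v,x,b)$.
\end{definition}

Fix a vertex $s$ of $\conv P$. Put $t_0=s$, and let $t_1,\dots,t_{n-1}$ be the other points in angular order about $s$. A polygon is \emph{$i$-sorted} if it contains the path $t_0t_1\cdots t_i$. Every polygon is $0$-sorted, and the only $(n-2)$-sorted polygon is $t_0t_1\cdots t_{n-1}$.

\vspace{2mm}
\noindent\textbf{Theorem $\bm{1.1'}$.} \emph{Let $0\leq i\leq n-3$, and let $\Pi$ be a polygon that is $i$-sorted but not $(i+1)$-sorted. Then one stretch and at most $n-i-1$ twangs turn $\Pi$ into an $(i+1)$-sorted polygon. In this process at most $n-i-1$ visits are created, and no two of them are at the same point.}
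\vspace{2mm}

The plan of the proof loosely resembles work of G. Chambers and Y. Liokumovich \cite{CL}. They turn a homotopy of curves into an isotopy by cutting the curves at their self-intersections and reconnecting them, and they control the process through the vertex degrees of an auxiliary graph. Our self-intersections are contacts at points of $P$, and our graph is directed. We bound its in-degrees, and do not use their parity argument. The geometric reason for the bound is familiar from the theory of pseudo-triangulations \cite{RSS}: a point has room for only one reflex angle. The proof of Theorem \ref{thm:cascade} adapts the line-counting argument that J. van Leeuwen and A. Schoone \cite{LS} used to untangle tours.

We prove Theorem $1.1'$ in Section 2, Theorem \ref{thm:main} in Section 3 and Theorem \ref{thm:cascade} in Section 4. Section 5 concerns spanning paths. The discussion there suggests the following weakening of the problem in \cite{HHH}.

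\vspace{2mm}
\noindent\textbf{Question.} Is there a constant $C$ such that any two polygons on any set $P$ are joined by local moves through wraps with at most $n+C$ vertices?
\vspace{2mm}

\section{Proof of Theorem $1.1'$}

With every wrap we keep a perturbation that makes it simple. This orders the strands that run along a common segment, and it draws the visits to a point as disjoint arcs in a small disc about that point. The phrase ``lies inside the angle'' refers to this picture. Two segments \emph{cross} if they meet in a single point interior to both.

\begin{lemma}\label{lem:pocket}
Let a segment $\sigma$ with endpoints in $P$ meet the pocket of $(a,b,c)$. Then $\sigma$ crosses $ab$ or $bc$, or it starts at $b$ and enters the interior of the angle $abc$.
\end{lemma}

\begin{proof}
Since $K$ is convex, one endpoint $w$ of the segment $\sigma\cap T$ is not in $K$. The only point of $P$ in $T\setminus K$ is $b$, and the side $ac$ lies in $K$. Hence $w=b$, or $w$ is an interior point of $ab$ or $bc$. No three points of $P$ are collinear, so these two cases give the two alternatives.
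\end{proof}

By this lemma, no edge of a wrap meets the pocket of a visit that may be twanged. A twang therefore slides one strand across an empty region, and the result is again a wrap. At each interior vertex of $\spath(a,b,c)$ it creates a new visit, which encloses the visits that were already there.

\vspace{0.1in}
\textbf{Example.} Suppose that the points $b_1,\dots,b_m$ are arranged in a ring, so that each $b_{j+1}$ is an interior vertex of the path obtained by twanging $b_j$, with indices taken modulo $m$. A contact at $b_1$ is then handed around the ring and returns to $b_1$. So a cascade may twang a point more than once. We will show that this does not happen when the first contact is chosen suitably.
\vspace{0.1in}

\noindent\textbf{The stretch.} Write $t=t_i$, $t'=t_{i+1}$ and
$$R=\{t_{i+1},\dots,t_{n-1},s\}.$$
Both $s$ and $t'$ are vertices of $\conv R$. If $i\geq1$, let $d$ be the neighbour of $t$ in $\Pi$ other than $t_{i-1}$. If $i=0$, let $d$ be the neighbour of $t$ with the smaller index. In both cases $d\in R\setminus\{s,t'\}$.

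No edge of $\Pi$ crosses $tt'$, and no edge at $t$ enters the interior of the angle $dtt'$. For $i=0$ this holds because $tt'$ is an edge of $\conv P$, and by the choice of $d$. For $i\geq1$, the segment $tt'$ lies in the wedge between the rays $st$ and $st'$. The path $t_0\cdots t_i$ lies on one side of this wedge, and all other edges except $td$ lie in $\conv R$, which is on the other side. The triangle $dtt'$ and the edge $tt_{i-1}$ are weakly separated by the line $st$. This proves the assertion.

By Lemma \ref{lem:pocket}, no edge meets the pocket of $(d,t,t')$. We replace the edge $dt$ by $\spath(d,t,t')$ followed by $t't$. This is the stretch of $dt$ towards $t'$ with $x$ close to $t$. The resulting wrap consists of the path $t_0\cdots t_{i+1}$, which will not be changed again, and of a path from $t'$ to $s$ with vertices in $R$.

\vspace{2mm}
\noindent\textbf{The cascade.} Call the visits of $\Pi$ \emph{old}, and call those created by the stretch or by a later twang \emph{new}. A visit keeps its name when one of its neighbours changes. As long as some point has two visits, we twang the old visit of such a point. Twanging a spur $(a,b,a)$ merges the two visits to $a$, and we call the merged visit new. Thus a new visit is never removed.

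All triangles that occur in these twangs have their vertices in $R$. Hence only points of $R\setminus\{s,t'\}$ receive visits from them, and only points of $R\setminus\{s\}$ are twanged.

Let $\Gamma$ be the directed graph on $P$ with an edge from $b$ to $z$ each time $z$ is an interior vertex of a path $\spath(a,b,c)$ that we have used. This includes the path $\spath(d,t,t')$. No edge of $\Gamma$ enters $t$ or $t'$. We will show that at most one edge enters any other vertex.

When an edge from $b$ to $z$ appears, we draw three auxiliary segments from $z$: one to $b$, and one to each of the two neighbours of $z$ on $\spath(a,b,c)$. We call them the \emph{struts} of $z$, and we say that $z$ is \emph{braced}. Struts are never moved or erased. Let $A_z$ be the closed convex angle at $z$ between the last two struts.

The path $\spath(a,b,c)$ is strictly convex towards $b$, so $z$ lies in the interior of the triangle formed by the far ends of its struts. Hence:
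\begin{equation}\label{eq:span}
\text{every open half-plane whose boundary contains $z$ meets a strut of $z$.}
\end{equation}
Note also that the strut from $z$ to $b$ lies outside $A_z$.

We prove by induction that the following hold at every stage.
\begin{enumerate}[(I)]
\item Each point has at most one old visit and at most one new visit. The points that have a new visit are $t'$ and the braced points.
\item No edge of the wrap crosses a strut.
\item If a braced point $z$ has an old visit, then both edges of that visit lie in $A_z$, and the new visit to $z$ is not inside its angle.
\end{enumerate}
They hold just after the stretch. Indeed, the new edges and the struts lie in the closure of the pocket of $(d,t,t')$, and no edge of $\Pi$ meets that pocket. The next two lemmas concern a stage up to which (I)--(III) have held.

\begin{lemma}\label{lem:edge}
Suppose that $b\in R\setminus\{s\}$ has an old visit, and that a strut of a point $z\neq b$ ends at $b$. Then this strut is an edge of the wrap, and it joins the new visit of $z$ to a visit of $b$.
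\end{lemma}

\begin{proof}
The point $b$ is not the apex of the path that braced $z$, because that apex is either $t$ or a point whose old visit has been removed. So $b$ is a neighbour of $z$ on that path. When the strut was drawn, it was therefore an edge as described. An edge disappears only when the visit at one of its ends is twanged. New visits are never twanged, and the old visit of $b$ is still present.
\end{proof}

\begin{lemma}\label{lem:clear}
Suppose that $b\in R\setminus\{s\}$ has an old visit. Then no other visit to $b$ lies inside its angle, and no strut that ends at $b$ enters the interior of its angle.
\end{lemma}

\begin{proof}
For a braced point, the first assertion is part of (III). Now let $b=t'$. The angle of the old visit lies in the angle of $\conv R$ at $t'$. The new visit contains the strand $t't$, which runs outside $\conv R$; when $i=0$ it runs along the boundary and is the outermost strand there. Two visits do not cross, so the new visit is not inside the old one. By (I), all other points have only one visit.

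By Lemma \ref{lem:edge}, a strut of another point that ends at $b$ is an edge of a visit to $b$. By the first assertion, it does not enter the interior of the angle. If $b$ has struts of its own, then (III) places the angle in $A_b$, and none of these struts enters the interior of $A_b$.
\end{proof}

Suppose now that $b$ has two visits. By Lemma \ref{lem:clear} we are allowed to twang its old visit $(a,b,c)$. We check that (I)--(III) survive.

If $a=c$, then no edge and no strut is created. The two visits to $a$ become one new visit, and no old visit at any other point changes. So all three properties persist.

Assume that $a\neq c$, and let $E$ be the pocket of $(a,b,c)$. By (II) and Lemmas \ref{lem:pocket} and \ref{lem:clear},
\begin{equation}\label{eq:empty}
\text{no strut and no edge of the wrap meets $E$.}
\end{equation}

\emph{Property} (I). Let $z$ be an interior vertex of $\spath(a,b,c)$, and take a line that supports $K$ at $z$. Near $z$, the open half-plane opposite to $K$ is contained in $E$. By \eqref{eq:span} and \eqref{eq:empty}, the point $z$ was not braced before this twang. Also $z\neq t'$. So $z$ had no new visit, and now it has exactly one. This is the bound on the in-degrees of $\Gamma$.

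\emph{Property} (II). Each new edge and each new strut either lies in $E$, apart from its endpoints, or is a side of $E$. A segment that crossed one of them would meet $E$, which \eqref{eq:empty} rules out for the existing edges and struts. The new edges and the new struts do not cross one another.

\emph{Property} (III). Let $z$ be a newly braced point. By \eqref{eq:empty}, the edges of its old visit lie in the angle of $K$ at $z$, which is $A_z$. The new visit encloses the old one, as required.

Now let $z$ be a point that was braced earlier and still has its old visit. The visits to $z$ change only if $z$ is $a$ or $c$. In that case one edge $zb$ turns about $z$ through $E$, and it passes over no other strand and no strut. If this edge belongs to the new visit, then the old visit is unchanged and the new one stays outside it.

Suppose that the edge belongs to the old visit. It can leave $A_z$ only if it begins along one of the two struts bounding $A_z$, and turns outwards. That strut is then $zb$. By Lemma \ref{lem:edge}, the wrap has a second strand along $zb$, which belongs to the new visit of $z$. By (III), the second strand runs on the outer side of the first, which is the side of $E$. It does not belong to the visit $(a,b,c)$, since $a\neq c$. So it belongs to another visit to $b$, and that visit lies inside the angle $abc$. This contradicts Lemma \ref{lem:clear}. Hence the old visit stays in $A_z$. The turning edge has passed over no strand, so the new visit is still outside the old one.

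This completes the induction. Every twang removes the old visit of a point of $R\setminus\{s\}$, so there are at most $n-i-1$ twangs. By (I), each of these $n-i-1$ points receives at most one new visit, and no other point receives any. When the process stops, the wrap visits each point once, and so it is a polygon. It contains the path $t_0\cdots t_{i+1}$. Theorem $1.1'$ is proved.

\section{A quantitative version of the Damian--Flatland--O'Rourke--Ramaswami theorem}

Here we deduce Theorem \ref{thm:main} from Theorem $1.1'$.

\begin{proof}
We first divide a twang into local moves. Let
$$\spath(a,b,c)=a,z_1,\dots,z_k,c,$$
and put $z_0=a$. The triangles $z_{j-1}z_jb$, for $1\leq j\leq k$, together with the triangle $z_kcb$, subdivide the pocket. None of them contains a point of $P$ other than its vertices.

For $j=1,\dots,k$, replace the edge $z_{j-1}b$ by $z_{j-1}z_j$ and $z_jb$. Then replace $z_kb$ and $bc$ by $z_kc$. Each step slides one strand across a part of the pocket, so each intermediate curve is a wrap. We have used one local move for each visit created, and one more for the visit removed. The twang of a spur is itself a local move.

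The stretch of Section 2 is divided in the same way. The interior vertices of $\spath(d,t,t')$, and then $t'$, are inserted one at a time into the edge that ends at $t$.

By Theorem $1.1'$, an $i$-sorted polygon can therefore be made $(i+1)$-sorted by at most $2(n-i-1)$ local moves. At no time does a point have more than two visits. So every polygon is joined to $t_0t_1\cdots t_{n-1}$ by at most
$$\sum_{i=0}^{n-3}2(n-i-1)<n^2$$
local moves. Local moves are reversible, so we can join any two polygons through this one.
\end{proof}

\textbf{Remark.} Counted in the operations of \cite{DFOR}, the passage to $t_0t_1\cdots t_{n-1}$ takes at most $n-2$ stretches and fewer than $n^2/2$ twangs. Each of our cascades has linear length, so the quadratic cascades of \cite{DFOR} can always be avoided.

\section{Arbitrary cascades}

We now prove Theorem \ref{thm:cascade}. Here neither the stretch nor the order of the twangs is under our control.

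There are $\binom n2$ ways to divide $P$ into two non-empty parts by a line. Choose one line for each, and call the resulting family $\Lambda$. We choose the lines so that they avoid $P$ and the point $x$ used in the stretch. For a polygonal curve $W$ and $\ell\in\Lambda$, let $N_\ell(W)$ be the number of edges of $W$ that meet $\ell$, counted with multiplicity. Put $N(W)=\sum_{\ell\in\Lambda}N_\ell(W)$.

\begin{lemma}\label{lem:lines}
Replacing $a,b,c$ by $\spath(a,b,c)$ does not increase any $N_\ell$. A twang decreases $N$ by at least $2$.
\end{lemma}

\begin{proof}
The path $\spath(a,b,c)$ is convex, so it meets $\ell$ at most twice. If $\ell$ separates $a$ from $c$, then both paths meet $\ell$ exactly once. Otherwise each path meets $\ell$ twice or not at all. If the new path meets $\ell$, then a point of the triangle $abc$ lies on the other side of $\ell$ from $a$ and $c$. Hence so does $b$, and the old path also meets $\ell$ twice. This proves the first assertion.

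In a twang we have $b\in P$, and $b$ is outside the convex hull of the vertices of $\spath(a,b,c)$. So some line of $\Lambda$ separates $b$ from all of these vertices. For that line, $N_\ell$ drops by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
A polygon has $N_\ell\leq n$ for every $\ell$. Replacing the edge $ab$ by the path $a,x,v,x,b$ increases $N_\ell$ by at most $2$. The stretched wrap is obtained from this curve by replacing $a,x,v$ with $\spath(a,x,v)$, and $v,x,b$ with $\spath(v,x,b)$. By Lemma \ref{lem:lines}, it satisfies
$$N\leq (n+2)\binom n2 .$$
Every twang lowers $N$ by at least $2$, and $N$ is non-negative. So there are at most $n(n-1)(n+2)/4$ twangs.
\end{proof}

\textbf{Remark.} With the lower bound from \cite{DFOR}, the length of the longest cascade is now known to lie between $\Omega(n^2)$ and $O(n^3)$. We do not know the correct exponent.

\section{Spanning paths}

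A \emph{flip} exchanges one edge of a non-crossing spanning path on $P$ for another, so that the result is again such a path. Suppose that we join the last vertex of a path to an earlier vertex $z$, giving $z$ three edges. Exactly one of the two old edges at $z$ can then be cut so that a spanning path remains. As in \cite{CL}, we are thus forced to take the one reconnection that keeps the curve connected.

It would be desirable to convert the wraps of Section 2 into spanning paths in this way. We can do so under an additional hypothesis. We keep the notation of Section 2, and write $\Pi'$ for the final polygon and $X$ for the set of points that are twanged.

\begin{proposition}\label{prop:flips}
Suppose that $d\notin X$, and that no two points of $X$ are adjacent in $\Pi$. Then $\Pi-td$ and $\Pi'-tt'$ are joined by at most $2|X|$ flips.
\end{proposition}

\begin{proof}
By hypothesis, every visit that is twanged still has its two neighbours from $\Pi$. In particular, no spur is twanged, and $X$ is the set of all points that receive a new visit. No edge of $\Pi$ meets any of the pockets used, by Lemma \ref{lem:pocket}. The edges of the paths $\spath$ are never removed, so they all belong to $\Pi'$. Hence $\Pi\cup\Pi'$ has no crossings. Every path below is contained in this graph and starts at $t$.

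The in-degrees of $\Gamma$ are at most one, and every edge leads to a point whose new visit is created later than that of its tail, if the tail has one. So $\Gamma$ is a forest. We define an operation of \emph{appending} a point $z\in X$, by induction on the number of its descendants. It applies to a path
$$t,\dots,z^-,z,z^+,\dots,u$$
in which $z$ and its descendants still have their edges from $\Pi$, and for which $uz$ is an edge of $\Pi'$. Its effect is to move $z$ to the end of the path, and to replace the old visits of $z$ and of all its descendants by the corresponding paths $\spath$. All other vertices keep their order.

First add $uz$ and remove $zz^+$; if $u=z^+$, do nothing. The path is now
$$t,\dots,z^-,z,u,\dots,z^+.$$
Next, append in order the interior vertices $y_1,\dots,y_k$ of $\spath(z^+,z,z^-)$, which are the children of $z$. The point $z^-$ is not in $X$, so by induction it still immediately precedes $z$. Finally, join the last vertex of the path to $z^-$, and remove $z^-z$. The result is
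$$t,\dots,z^-,y_k,\dots,y_1,z^+,\dots,u,z,$$
with the required replacements made at the descendants of $z$. Apart from the recursive steps, we have used at most two flips.

Now start with $\Pi-td$, which runs from $t$ to $d$. Append the interior vertices of $\spath(d,t,t')$ in order, and then append $t'$. Every point of $X$ is appended exactly once, and we arrive at $\Pi'-tt'$.
\end{proof}

We have not been able to remove the hypothesis. If a descendant of $z$ is the neighbour $z^-$, then appending it disturbs the edge $z^-z$, which the last flip for $z$ is meant to remove. Wraps avoid this difficulty because they can carry many contacts at once. For the same reason, our proof of Theorem \ref{thm:main} gives no bound better than $2n$ on the number of vertices of the intermediate wraps, and so it does not answer the question in the introduction.

\end{document}
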